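\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LM}{\mathcal{M}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\chamber}{\mathfrak{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

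\begin{document}

\title{Uniform Spanning Tree in Topological Polygons:\\
SLE(8) Partition Functions from the Conductance Martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Peltola \& Wu proved that the Peano curves of the uniform spanning tree in a polygon, with any non-crossing wiring of alternating boundary arcs, converge to $\SLE_8$ processes whose partition functions are Coulomb gas integrals. We give a simpler proof. A determinant inequality bounds the law of the curve by its law under Dobrushin boundary conditions, so that tightness and the value $\kappa=8$ are inherited from the theorem of Lawler, Schramm \& Werner. The drift is then read off from one scalar martingale, the effective conductance between one wired arc and the others. No discrete holomorphic observable and no Riemann surface theory is used. The formula for the crossing probabilities follows in a few lines.

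\medskip
\noindent\textbf{Keywords:} uniform spanning tree (UST), Schramm-Loewner evolution (SLE), partition function, response matrix, crossing probability

\noindent\textbf{MSC:} 82B20, 60J67, 60K35
\end{abstract}

\tableofcontents

\section{Introduction}

When a planar domain has one wired and one free boundary arc, the \emph{Peano curve} separating the uniform spanning tree (UST) from its dual converges to chordal $\SLE_8$, as shown by Lawler, Schramm \& Werner~\cite{LSW04}. With $2N$ alternating arcs there are $N$ such curves, and their law depends on how the wired arcs are joined outside the domain. Dub\'edat~\cite{Dub06} found the partition function for one such boundary condition, and Han, Liu \& Wu~\cite{HLW} proved convergence for $N=2$. The general case is the main theorem of Liu, Peltola \& Wu~\cite{LPW25}. This article gives a new proof of that theorem, based on viewing the polygon as an electrical network with $N$ terminals.

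\subsection{Summary of main results}

A \emph{polygon} $(\Omega;x_1,\ldots,x_{2N})$ is a bounded simply connected domain with $2N$ distinct boundary points in counterclockwise order. Indices are cyclic. We call the arcs $A_r=(x_{2r-1}\,x_{2r})$ \emph{wired} and the arcs $B_r=(x_{2r}\,x_{2r+1})$ \emph{free}. As the case $N=1$ is in~\cite{LSW04}, we take $N\ge2$.

Let $\LP_N$ be the set of non-crossing pairings $\beta=\{\{a_1,b_1\},\ldots,\{a_N,b_N\}\}$ of $\{1,\ldots,2N\}$, written with $a_r<b_r$ and $a_1<\cdots<a_N$. Define a permutation $\varpi$ of $\{1,\ldots,N\}$ by $\{2r,2\varpi(r)-1\}\in\beta$. Its cycles, the \emph{blocks} of $\beta$, form a non-crossing partition, and $\varpi(r)$ is the cyclic successor of $r$ in its block. The \emph{boundary condition} $\beta$ joins together the wired arcs in each block. We write $\w$ for the pattern with a single block.

We prove three statements.
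\begin{itemize}[leftmargin=*]
\item (Proposition~\ref{prop:F}): Ratios of the Coulomb gas integrals of~\cite{LPW25} are determinants formed from the response matrix of the polygon.
\item (Theorem~\ref{thm:main}): The Peano curves converge for every boundary condition. This is~\cite[Theorem~1.3]{LPW25}.
\item (Theorem~\ref{thm:cross}): The crossing probabilities converge to ratios of partition functions. This is~\cite[Theorem~1.4]{LPW25}.
\end{itemize}
No result of~\cite{LPW25} or~\cite{HLW} is used. We do not revisit the fusion rules or the conformal field theory discussed in~\cite{LPW25}.

\subsection{SLE(8) partition functions: Coulomb gas integrals}

On $\chamber_{2N}=\{\bx\in\R^{2N}\colon x_1<\cdots<x_{2N}\}$, put $\Pi(u)=\prod_j(u-x_j)$ and $f_0(\bx)=\prod_{j<k}(x_k-x_j)^{1/4}$, and define
\begin{equation}\label{eq:F}
\LF_\beta(\bx)=f_0(\bx)\int_{x_{a_1}}^{x_{b_1}}\!\!\cdots\int_{x_{a_N}}^{x_{b_N}}\prod_{r<s}(u_s-u_r)\prod_{r=1}^N\frac{\ud u_r}{\sqrt{\Pi(u_r)}} .
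\end{equation}
The contours run in the upper half-plane $\HH$, and the branch is positive where $x_{a_r}<u_r<x_{a_r+1}$ for all $r$.

The \emph{response matrix} $\Lambda$ of a polygon is the symmetric $N\times N$ matrix such that $c\cdot\Lambda c$ is the least Dirichlet energy $\int|\nabla f|^2$ of a function equal to $c_r$ on $A_r$ for each $r$. It is conformally invariant and annihilates constant vectors. Its entry $\Lambda_{rr}$ is the effective conductance between $A_r$ and the other wired arcs. Let $\Lambda_\beta$ be the matrix with entries $\mathbf 1_b\cdot\Lambda\mathbf 1_{b'}$, where $b,b'$ range over all blocks of $\beta$ but one. Its determinant does not depend on the omitted block, and $\det\Lambda_\w=1$.

\begin{proposition}\label{prop:F}
The functions $\LF_\beta$ are real-analytic and have the following properties.
\begin{itemize}[leftmargin=4em]
\item[\textnormal{(POS)}] $\LF_\beta>0$ on $\chamber_{2N}$.
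\item[\textnormal{(PDE)}] For each $i$, we have $\Big[4\partial_i^2+\sum_{j\ne i}\big(\frac{2}{x_j-x_i}\partial_j+\frac{1/4}{(x_j-x_i)^2}\big)\Big]\LF_\beta=0$.
\item[\textnormal{(DET)}] $\LF_\beta(\bx)/\LF_\w(\bx)=\det\Lambda_\beta(\HH;\bx)$.
\end{itemize}
\end{proposition}

\subsection{Scaling limit results: Uniform spanning tree in polygons}

We use the uniform distance between curves modulo reparameterization. Consider lattice polygons $(\Omega^\delta;x_1^\delta,\ldots,x_{2N}^\delta)$ of mesh $\delta$, defined in Section~\ref{sec:ust}, such that
\begin{equation}\label{eq:approx}
\dist\big((x_j^\delta\,x_{j+1}^\delta),(x_j\,x_{j+1})\big)\le C\delta\qquad\text{for all }j.
\end{equation}
Let $\PP^\delta_\beta$ be the law of the UST with boundary condition $\beta$, and let $\eta_i^\delta$ be the Peano curve started from $x_i^\delta$. A \emph{chart} is a conformal map $\varphi\colon\Omega\to\HH$ with $\varphi(x_1)<\cdots<\varphi(x_{2N})$.

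\begin{theorem}\label{thm:main}
Suppose that $\partial\Omega$ is a $C^1$-Jordan curve and that~\eqref{eq:approx} holds. Fix $\beta\in\LP_N$ and $i\in\{1,\ldots,2N\}$. Under $\PP_\beta^\delta$, the curve $\eta_i^\delta$, stopped when it first touches $(x_{i+1}^\delta\,x_{i-1}^\delta)$, converges weakly as $\delta\to0$. In any chart $\varphi$, the limit is the Loewner chain driven by
\begin{equation}\label{eq:SDE}
\ud W_t=\sqrt8\,\ud B_t+8\,(\partial_i\log\LF_\beta)(X_t)\,\ud t,\qquad
\ud V^j_t=\frac{2\,\ud t}{V_t^j-W_t}\quad(j\ne i),
\end{equation}
up to the first time when $\varphi(x_{i-1})$ or $\varphi(x_{i+1})$ is swallowed. Here $B$ is a standard Brownian motion, $X_t=(V_t^1,\ldots,V_t^{i-1},W_t,V_t^{i+1},\ldots,V_t^{2N})$, and $X_0=(\varphi(x_1),\ldots,\varphi(x_{2N}))$.
\end{theorem}

The process~\eqref{eq:SDE} is run for its full lifetime in $\chamber_{2N}$. If $i\in\{1,2N\}$, the curve may reach $\varphi^{-1}(\infty)$ before it is stopped, and the description in that chart necessarily ends there. After an even cyclic shift of the labels, there is always a chart that covers the whole stopped curve.

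Next, set $\LM_{\alpha,\beta}=1$ if gluing the link patterns $\alpha$ and $\beta$ produces a single loop, and $\LM_{\alpha,\beta}=0$ otherwise. This symmetric matrix is invertible~\cite[Eq.~(5.18)]{DFGG97}. The \emph{pure partition functions} are $\LZ_\alpha=\sum_\beta\LM^{-1}_{\alpha,\beta}\LF_\beta$.

\begin{theorem}\label{thm:cross}
In the setup of Theorem~\ref{thm:main}, let $\vartheta^\delta\in\LP_N$ be the pairing of the marked points by the Peano curves. Then, for every $\alpha\in\LP_N$ and every chart $\varphi$,
\[
\lim_{\delta\to0}\PP^\delta_\beta[\vartheta^\delta=\alpha]=\LM_{\alpha,\beta}\,\frac{\LZ_\alpha}{\LF_\beta}\big(\varphi(x_1),\ldots,\varphi(x_{2N})\big).
\]
\end{theorem}

\subsection{Strategy and relation to earlier work}

The proof in~\cite{LPW25} builds a discrete holomorphic observable for each $\beta$. It identifies the limit of this observable through differentials on a hyperelliptic surface, and expands the limit to second order at the tip of the curve. Tightness, Loewner regularity and the convergence of hitting times are obtained by adapting arguments from~\cite{LSW04,HLW}. The crossing probabilities require a further study of conditioned curves and an induction on $N$.

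We use the case $N=1$ as a black box instead. Away from the far boundary, the law $\PP^\delta_\w$ of the curve is at most a constant times a Dobrushin law (Proposition~\ref{prop:compare}). Hence subsequential limits exist and are $\SLE_8$ processes with some drift. By the matrix-tree theorem, $\det\Lambda_\beta$ of the unexplored domain is, up to normalization, the density of $\PP_\beta^\delta$ with respect to $\PP^\delta_\w$. This fact is used twice. For one choice of $\beta$, it says that a conductance is a martingale, which determines the drift for $\w$. For general $\beta$, it gives~\eqref{eq:SDE} by Girsanov's theorem. So the only discrete quantity whose limit we compute is a matrix of Dirichlet energies. The last stretch of the curve is controlled by stochastic domination, again from the case $N=1$.

Several ingredients have precedents.
\begin{itemize}[leftmargin=*]
\item The description of connection probabilities by the response matrix and the meander matrix is due to Kenyon \& Wilson~\cite{KW11}. For reweighting by tree counts with two wired arcs, compare~\cite{BL23}.
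\item Period determinants for this model appear in~\cite{Dub06,LPW25}. So does the total derivative argument for (PDE). Both (POS) and (PDE) are results of~\cite{LPW25}, which we reprove.
\item Benoist, Dumaz \& Werner~\cite{BDW20} compared free and wired subtrees by bounding a mass of random walk loops. Proposition~\ref{prop:compare} is a determinantal version of this idea for Peano curves.
\item Lemma~\ref{lem:response} combines the cell averages of Weinberger~\cite{Wei58} with primal and dual bounds in the manner of Duffin~\cite{Duf59}. Convergence of period matrices through energies appears in~\cite{BS16}.
\item Lemma~\ref{lem:branch} is close to the results of Schramm~\cite[Section~11]{Sch00} on the trunk of the UST.
\end{itemize}

\subsection*{Organization}

Section~\ref{sec:CG} proves Proposition~\ref{prop:F}. Section~\ref{sec:ust} treats the lattice model and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:cross} is proved in Section~\ref{sec:cross}.

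\section{Coulomb gas integrals and the response matrix}\label{sec:CG}

Let $\sqrt\Pi$ be the branch on $\overline\HH$ that is positive on $(x_{2N},\infty)$. It is real on the free arcs and imaginary on the wired arcs. By the Vandermonde formula,
\begin{equation}\label{eq:Fdet}
\LF_\beta=f_0\,\det\Big(\zeta_r\int_{x_{a_r}}^{x_{b_r}}\frac{u^{s-1}\,\ud u}{\sqrt{\Pi(u)}}\Big)_{r,s=1}^N ,
\end{equation}
where the phase $\zeta_r$ makes $\zeta_r/\sqrt\Pi$ positive on $(x_{a_r},x_{a_r+1})$.

\subsection{Positivity}

Let $I_r$ be the interval $(x_{a_r},x_{b_r})$ with the intervals $[x_{a_s},x_{b_s}]$ of all links nested inside it removed. Such links have $s>r$. So unitriangular row operations in~\eqref{eq:Fdet} replace the $r$th range of integration by $I_r$.

Take $u_r\in I_r$ for each $r$, and let $n_r$ count the links nested inside the $r$th link that lie to the left of $u_r$. There are $2n_r$ marked points strictly between $x_{a_r}$ and $u_r$, so $\zeta_r/\sqrt{\Pi(u_r)}$ has sign $(-1)^{n_r}$. The product $\prod_{s>r}(u_s-u_r)$ has the same sign. Therefore
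\begin{equation}\label{eq:pos}
\LF_\beta=f_0\int_{I_1\times\cdots\times I_N}\prod_{r<s}|u_s-u_r|\prod_r\frac{\ud u_r}{|\Pi(u_r)|^{1/2}}>0 ,
\end{equation}
which is (POS).

\subsection{Partial differential equations}

The integral of $u^{s-1}/\sqrt\Pi$ over $(x_j,x_{j+1})$ is half its integral over a loop around this interval, and $\sqrt\Pi$ is single-valued along that loop. Thus $\LF_\beta/f_0$ is a linear combination of integrals of
\[
g=\prod_{r<s}(u_s-u_r)\prod_r\Pi(u_r)^{-1/2}
\]
over products of loops, which can be kept fixed when $\bx$ varies locally. In particular, $\LF_\beta$ is real-analytic.

Let $\mathcal D$ be the operator in (PDE). Direct differentiation gives $\mathcal Df_0=0$, and hence
\[
f_0^{-1}\mathcal D(f_0g)=\Big[4\partial_i^2+\sum_{j\ne i}\frac{2(\partial_j-\partial_i)}{x_j-x_i}\Big]g .
\]
With $y_r=1/(u_r-x_i)$, the right-hand side equals
\[
\Big[3\sum_ry_r^2+2\sum_{r<s}y_ry_s+\sum_r\sum_{j\ne i}\frac{y_r}{u_r-x_j}\Big]g=-2\sum_r\frac{\partial}{\partial u_r}(y_r\,g).
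\]
This integrates to zero over the loops, which proves (PDE).

\subsection{Determinantal structure}

For a real polynomial $q$ of degree at most $N-2$, write
\[
\int_{x_1}^z\frac{q(u)\,\ud u}{\sqrt{\Pi(u)}}=h(z)+\ii h^*(z).
\]
This function is continuous on $\overline\HH\cup\{\infty\}$. Its real part $h$ is a constant $c_r$ on each $A_r$, and its imaginary part $h^*$ is a constant $d_r$ on each $B_r$. If $f$ has finite energy and equals $c'_r$ on each $A_r$, Green's formula gives $\int\nabla f\cdot\nabla h=\sum_rc'_r(d_r-d_{r-1})$. So $h$ minimizes the energy given its values on the wired arcs, and
\begin{equation}\label{eq:green}
c\cdot\Lambda c=\int|\nabla h|^2=\int|\nabla h^*|^2=\sum_rc_r(d_r-d_{r-1}),\qquad(\Lambda c)_r=d_r-d_{r-1}.
\end{equation}
If $c$ is constant, the energy vanishes and $q=0$. By dimension, $q\mapsto(c_r-c_N)_{r<N}$ is thus an isomorphism onto $\R^{N-1}$. Let $\mathcal J(\bx)$ be the modulus of its determinant in the monomial basis.

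\begin{proof}[Proof of \textnormal{(DET)}]
We show that $\LF_\beta=\pi f_0\,\mathcal J\det\Lambda_\beta$. By (POS), we may ignore phases in~\eqref{eq:Fdet}. So let the $r$th row consist of the integrals from $x_{2\varpi(r)-1}$ to $x_{2r}$.

The sum of all rows is the row of integrals over $A_1\cup\cdots\cup A_N$. It equals $(0,\ldots,0,-\pi\ii)$, as one sees by applying Cauchy's theorem in a large half-disc and taking imaginary parts. Hence we may delete the last row and the last column, at the cost of a factor $\pi$. After the change of variables $q\mapsto c$, which contributes $\mathcal J$, the remaining rows are the linear forms
\[
\ell_r(c)=(c_r-c_{\varpi(r)})+\ii\,(d_r-d_{\varpi(r)-1}),\qquad r<N .
\]
For a block $b$, let $\Phi_b=\mathbf 1_b\cdot\Lambda c$ be its flux. The fluxes sum to zero, and~\eqref{eq:green} gives
\[
\sum_{r\in b}\ell_r=\ii\,\Phi_b,\qquad d_r-d_{\varpi(r)-1}=-\sum_j(\Lambda c)_j ,
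\]
where $j$ runs over the indices lying cyclically strictly between $r$ and $\varpi(r)$. As the partition is non-crossing, these indices form a union of blocks. So the imaginary part of each $\ell_r$ is a linear combination of fluxes.

Choose a representative in each block, with $N$ representing its own block. For each of the other blocks $b$, replace the row of its representative by $\ii\,\Phi_b$. Use these rows to clear the imaginary parts of the remaining rows, which become $c_r-c_{\varpi(r)}$, with $r$ not a representative. These differences, together with $c_\rho-c_N$ for the representatives $\rho\neq N$, form a unimodular system of coordinates. In these coordinates the matrix is block triangular, and its diagonal blocks are the identity and $\ii\Lambda_\beta$.
\end{proof}

\section{Uniform spanning tree in polygons}\label{sec:ust}

We use the model of~\cite{LPW25}, drawn in the style of~\cite{LSW04}. The two drawings of the boundary arcs and the curves differ by $O(\delta)$.

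\subsubsection*{Lattice polygons}

A \emph{rung} is a segment joining a vertex of the primal lattice $\delta\Z^2$ to one of the four nearest dual vertices. A \emph{lattice polygon} $D$ is a bounded simply connected domain whose boundary consists of $2N$ disjoint lattice arcs joined by $2N$ rungs, the marked points. The wired arcs $A_r$ are primal walks and the free arcs $B_r$ are dual walks; slits are allowed. Let $G$ be the graph formed by the primal edges inside $D$, with each $A_r$ contracted to a vertex. Its other vertices are called \emph{interior}. Define $G^*$ likewise from the dual edges and the arcs $B_r$.

\subsubsection*{Boundary conditions and Peano curves}

Identifying the wired arcs in each block of $\beta$ turns $G$ into a graph $G_\beta$. Let $Z_\beta(D)$ be its number of spanning trees, $\Upsilon$ a uniform spanning tree, and $\Upsilon^*$ the dual tree. The edges of $\Upsilon\cup\Upsilon^*$ and the rungs cut $D$ into triangles. The Peano curves pass from rung to rung through these triangles and never cross $\Upsilon\cup\Upsilon^*$. Each rung is crossed once.

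Define the discrete response matrix $\Lambda(D)$ by minimizing $\sum_e|\ud F(e)|^2$ over functions $F$ on $G$ with $F=c_r$ on $A_r$. It is the Schur complement of the Laplacian of $G$ with respect to the interior vertices. So the matrix-tree theorem gives
\begin{equation}\label{eq:MT}
Z_\beta(D)=Z_\w(D)\,\det\Lambda_\beta(D).
\end{equation}

\subsubsection*{Exploration}

Fix $i$ and write $\eta^\delta=\eta_i^\delta$. Let $A_\bullet$ and $B_\bullet$ be the wired and the free arc adjacent to $x_i$. Let $J=(x_{i+1}\,x_{i-1})$ be the closed union of the other arcs, and $J^\delta$ the union of the corresponding lattice arcs of $\Omega^\delta$. Let $\tau^\delta$ be the first time at which $\eta^\delta$ reaches a rung touching $J^\delta$. For any curve, let $\tau_\eps$ be the first time at which it is within distance $\eps$ of $J$. For $\eta^\delta$, we round this time up to a whole step.

For $n\le\tau_\eps$ and small $\delta$, removing the first $n$ triangles leaves a lattice polygon $\Omega^\delta_n$, whose $i$th marked point is the current rung. Spanning trees compatible with the first $n$ steps correspond to spanning trees in $\Omega_n^\delta$. Thus, for an initial segment $\gamma$ with $n$ steps,
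\begin{equation}\label{eq:RN}
\PP_\beta^\delta[\gamma]=\frac{Z_\beta(\Omega^\delta_n)}{Z_\beta(\Omega^\delta)}=\frac{M^\delta_\beta(n)}{M_\beta^\delta(0)}\,\PP_\w^\delta[\gamma],\qquad\text{where }M_\beta^\delta(n):=\det\Lambda_\beta(\Omega_n^\delta).
\end{equation}
In particular, $M_\beta^\delta$ is a $\PP^\delta_\w$-martingale up to time $\tau_\eps$. It is bounded uniformly in $\delta$. To see this, bound the energy using a fixed smooth function that equals $c_r$ near each $A_r\ne A_\bullet$ and takes the value prescribed on $A_\bullet$ outside a small neighborhood of these arcs.

\subsubsection*{Known results}

Apart from textbook material, the proof of Theorem~\ref{thm:main} uses the following three results.
\begin{enumerate}[label=(\Alph*),leftmargin=2.2em]
\item\label{it:LSW} \cite[Theorems~1.3, 4.7 and~4.8]{LSW04}. Let $N=1$, let $\partial\Omega$ be a $C^1$-Jordan curve, and assume~\eqref{eq:approx}. Then the Peano curve started from either marked point converges weakly to chordal $\SLE_8$. This is a continuous curve $\eta$, which reaches its target only at its terminal time.

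Let $\Omega_s$ be the component of $\Omega\setminus\eta[0,s]$ adjacent to the target. Since the half-plane capacity is strictly increasing, $\eta$ has the \emph{growth property}: $\eta(s,t]$ meets $\Omega_s$ whenever $s<t$.

\item\label{it:SW} \cite[Theorem~3]{SW05}. Until it separates its target $y\in\R$ from $\infty$, a chordal $\SLE_8$ in $\HH$, parameterized by capacity from $\infty$, is driven by $\ud W_t=\sqrt8\,\ud B_t+2\,\ud t/(W_t-g_t(y))$. Here $g_t$ are the Loewner maps.

\item\label{it:FM} \cite{FM92}, see also~\cite[Chapters~4 and~10]{LP16}. If $G'$ is obtained from a finite connected graph $G$ by identifying vertices, then the UST of $G$ stochastically dominates the UST of $G'$.
\end{enumerate}

\subsubsection*{Outline of this section}

Section~\ref{sec:resp} proves the convergence of the response matrix. Section~\ref{sec:dob} compares the curve up to time $\tau_\eps$ with a Dobrushin curve, and Section~\ref{sec:end} controls it between $\tau_\eps$ and $\tau^\delta$. Section~\ref{sec:proof} identifies the limit.

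\subsection{Convergence of the response matrix}\label{sec:resp}

Polygons $D^\delta$ converge to $D$ \emph{in the Carath\'eodory sense} if they have conformal maps $\psi_\delta,\psi$ onto the unit disc such that $\psi_\delta^{-1}\to\psi^{-1}$ locally uniformly and the images of the marked points converge. Here the marked points may be prime ends. Condition~\eqref{eq:approx} implies this convergence. By the Beurling estimate~\cite[Section~3.8]{Law05},
\begin{equation}\label{eq:beurling}
\diam\psi_\delta(S)\le C\,(\diam S)^{1/2}\qquad\text{for all connected }S\subset D^\delta .
\end{equation}

\begin{lemma}\label{lem:response}
If lattice polygons $D^\delta$ converge to $D$ in the Carath\'eodory sense, then $\Lambda(D^\delta)\to\Lambda(D)$.
\end{lemma}

\begin{proof}
Fix a non-constant vector $c$. Take $h,h^*,d$ as in~\eqref{eq:green}, transported to the disc, and put $E=c\cdot\Lambda(D)c>0$. Let $E_\delta=c\cdot\Lambda(D^\delta)c$, and let $E^*_\delta$ be the least energy of a function on $G^*$ equal to $d_r$ on each $B_r$.

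Given $s>0$, choose a $(1+s)$-Lipschitz function $\theta\colon\R\to\R$ equal to $c_r$ near each $c_r$. Then $f=\theta\circ h\circ\psi_\delta$ has energy at most $(1+s)^2E$. For an interior vertex $v$, the open square $S_v$ of side $\delta$ centered at $v$ lies in $D^\delta$. Let $F(v)$ be the mean of $f$ over $S_v$, and let $F=c_r$ on $A_r$.

The function $\theta\circ h$ equals $c_r$ in a neighborhood of the $r$th wired arc. So by~\eqref{eq:beurling}, for small $\delta$, we have $\ud F=0$ on every edge touching a wired arc. For a horizontal edge between interior vertices $v$ and $v+\delta$, the Cauchy-Schwarz inequality gives
\[
|F(v+\delta)-F(v)|^2\le\frac1\delta\int_0^\delta\Big(\int_{S_v+t}|\partial_xf|^2\Big)\ud t .
\]
For each $t$, the squares $S_v+t$ are disjoint subsets of $D^\delta$. Summing, and treating vertical edges in the same way, we get $E_\delta\le(1+s)^2E$. Hence $\limsup E_\delta\le E$. The same argument applied to $h^*$ gives $\limsup E_\delta^*\le E$.

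Now let $F,F^*$ be the two discrete minimizers, and orient each dual edge $e^*$ by turning $e$ counterclockwise. The flow $e\mapsto\ud F^*(e^*)$ has no divergence at interior vertices, and its flux into $A_r$ is $d_r-d_{r-1}$. Summation by parts and~\eqref{eq:green} give
\[
E=\sum_rc_r(d_r-d_{r-1})=\sum_e\ud F(e)\,\ud F^*(e^*)\le(E_\delta E^*_\delta)^{1/2}.
\]
Therefore $\liminf E_\delta\ge E$.
\end{proof}

\subsection{Comparison with Dobrushin boundary conditions}\label{sec:dob}

Let $V$ be the set of interior vertices of $\Omega^\delta$ joined by a rung to a free arc other than $B_\bullet$. Let $\PP^\delta_{\mathrm D}$ be the law of the UST when $V$ and all wired arcs are identified to one vertex.

The vertices of $V$ lie on primal walks that run alongside the free arcs and join consecutive wired arcs. Together with the wired arcs, these walks follow $\partial\Omega\setminus B_\bullet$ within distance $O(\delta)$ in the curve metric, so any loops they form have diameter $O(\delta)$. Thus $\PP^\delta_{\mathrm D}$ describes the UST in a lattice polygon with $N=1$ and free arc $B_\bullet$, together with independent trees in pockets of diameter $O(\delta)$. By~\ref{it:LSW}, under $\PP^\delta_{\mathrm D}$ the Peano curve from $x_i^\delta$ converges to the $\SLE_8$ in $\Omega$ from $x_i$ to the other endpoint of $B_\bullet$.

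\begin{proposition}\label{prop:compare}
For each small $\eps>0$ there is a constant $C_\eps$ such that, for all small $\delta$ and every possible value $\gamma$ of $\eta^\delta[0,\tau_\eps]$, we have $\PP_\w^\delta[\gamma]\le C_\eps\,\PP^\delta_{\mathrm D}[\gamma]$.
\end{proposition}

\begin{proof}
Let $B$ be the union of the free arcs of $\Omega$ other than $B_\bullet$. Let $U$ be the set of interior vertices at distance at least $\eps/2$ from $B$. For a vertex set $S$, let $Z(S)$ count the spanning trees of $G_\w$ with $S$ wired to the boundary as well. Let $Z_\gamma(S)$ be the same count in the polygon left by $\gamma$. Every edge explored by $\gamma$ has its endpoints in $U$ or on wired arcs, so $Z_\gamma(U)=Z(U)$ and $Z_\gamma(U\cup V)=Z(U\cup V)$.

Let $\Gamma$ be the inverse of the Laplacian restricted to the interior vertices. The matrix-tree theorem and Jacobi's formula for minors give $Z(S)=Z(\emptyset)\det\Gamma_{SS}$. For the random walk killed on the wired arcs, $H_{UV}=\Gamma_{UV}\Gamma_{VV}^{-1}$ is the hitting distribution of $V$ from $U$, and similarly for $H_{VU}$. Taking a Schur complement, we obtain
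\[
\frac{Z(\emptyset)\,Z(U\cup V)}{Z(U)\,Z(V)}=\frac{\det\Gamma_{U\cup V,\,U\cup V}}{\det\Gamma_{UU}\det\Gamma_{VV}}=\det(I-K),\qquad K:=H_{VU}H_{UV}.
\]
The corresponding ratio for $Z_\gamma$ is at most $1$, by Fischer's inequality for positive definite matrices. Hence
\begin{equation}\label{eq:ratio}
\frac{\PP^\delta_\w[\gamma]}{\PP^\delta_{\mathrm D}[\gamma]}=\frac{Z_\gamma(\emptyset)}{Z_\gamma(V)}\,\frac{Z(V)}{Z(\emptyset)}\le\frac{Z(U)}{Z(U\cup V)}\,\frac{Z(V)}{Z(\emptyset)}=\frac1{\det(I-K)} .
\end{equation}
The right-hand side does not involve $\gamma$. We bound it with constants depending only on $\eps$ and the polygon.

For small $\eps$ and $\delta$, the corridor $O=\{z\in\C\colon\eps/8<\dist(z,B)<3\eps/8\}$ meets no free arc of $\Omega^\delta$. So in $O$ our walk is the simple random walk on $\delta\Z^2$, until it is killed. Every path from $U$ to $V$ visits the set $\Sigma$ of interior vertices within distance $\delta$ of $\{\dist(\cdot,B)=\eps/4\}$.

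Each component of $O$ is an annulus around a free arc and contains points outside $\overline\Omega$. So from any point of $\Sigma$, with probability at least $c>0$, the walk is killed before leaving $O$. Thus the row sums of $H_{UV}$, and hence those of $K$, are at most $1-c$.

Next, let $H(y,v)$ be the probability that the walk from $y$ first hits $V$ at $v$. Extended by zero to the rest of $\delta\Z^2$, the function $H(\cdot,v)$ is non-negative and subharmonic in $O$. By the discrete mean value inequality~\cite[Section~6.3]{LL10},
\[
\max_{y\in\Sigma}H(y,v)\le C\delta^2\sum_{y}H(y,v)=:\mu(v).
\]
Consequently $K(v',v)\le\mu(v)$ for all $v'$. Since $\sum_vH(y,v)\le1$ and there are $O(\delta^{-2})$ interior vertices, we have $\sum_v\mu(v)\le C'$. It follows that $\tr K^k\le C'(1-c)^{k-1}$, and so
\[
-\log\det(I-K)=\sum_{k\ge1}\frac{\tr K^k}{k}\le\frac{C'}c .\qedhere
\]
\end{proof}

\subsection{Approaching the boundary}\label{sec:end}

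When $N=1$, the \emph{branch} of a vertex is the path in $\Upsilon$ that joins it to the wired arc.

\begin{lemma}\label{lem:branch}
In the setting of~\ref{it:LSW}, for every $r>0$,
\[
\lim_{\eps\to0}\limsup_{\delta\to0}\PP\big[\text{some vertex within }\eps\text{ of the wired arc has a branch of diameter}>r\big]=0 .
\]
\end{lemma}

\begin{proof}
Otherwise the probability stays bounded below along some sequence $\delta,\eps\to0$. Couple the Peano curves so that they converge almost surely to $\eta$. By~\ref{it:LSW}, both $\eta$ and its time reversal have the growth property. Fix such a realization in which the event occurs infinitely often, and pass to that subsequence. Denote the lattice and continuum wired arcs by $A^\delta$ and $A$, the latter taken closed.

Let $\lambda$ be a long branch, starting from a vertex $v$ near $A^\delta$. Choose $z\in\lambda$ with $|z-v|\ge r/2$, and a simple path $\kappa$ of diameter $o(1)$ in the domain from $v$ to $A^\delta$. Let $p$ be the last point of $\lambda$ on $\kappa$ before $z$, and $p'$ the first point of $\lambda$ on $\kappa\cup A^\delta$ after $z$. Then $\lambda[p,p']$ and a piece of $\kappa$ form either a Jordan curve or a crosscut with both ends on $A^\delta$. In either case they cut off a region $R^\delta$ that is not adjacent to the free arc.

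The Peano curve follows the two sides of $\lambda[p,p']$ during two non-overlapping time intervals. Passing to a subsequence and reversing time if needed, we may assume that it follows the outer side first, and finishes doing so at a time converging to $s$. Then $\partial R^\delta$ lies within distance $o(1)$ of $\eta[0,s]\cup A$.

Later, while following the inner side, the curve passes next to both $z$ and $p$. It can enter or leave $R^\delta$ only through $\kappa$. So after time $s$ it has a piece of diameter at least $r/4$ inside $R^\delta$. In particular, $s$ is not the terminal time, and $\partial\Omega_s$ contains a part of the free arc near the target.

Every point of $\Omega_s$ can be joined to this part by a path avoiding $\eta[0,s]\cup A$. So it has a neighborhood disjoint from $R^\delta$ for all small $\delta$. Thus a non-constant piece of $\eta$ after time $s$ avoids $\Omega_s$, which contradicts the growth property.
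\end{proof}

\begin{proposition}\label{prop:end}
For every $\beta\in\LP_N$ and $r>0$, we have
\[
\lim_{\eps\to0}\limsup_{\delta\to0}\PP_\beta^\delta\big[\diam\eta^\delta[\tau_\eps,\tau^\delta]>r\big]=0 .
\]
\end{proposition}

\begin{proof}
Consider the event that each primal vertex within $2\eps$ of $J$ is joined to $V$ or to a wired arc by a path in $\Upsilon$ of diameter at most $r$. By Lemma~\ref{lem:branch}, its probability under $\PP^\delta_{\mathrm D}$ tends to one as $\delta\to0$ and then $\eps\to0$. The event is increasing, so by~\ref{it:FM} the same holds under $\PP_\beta^\delta$.

Now exchange the roles of the two lattices, and let $V^*$ be the set of interior dual vertices joined by a rung to a wired arc other than $A_\bullet$. With probability tending to one, each dual vertex within $2\eps$ of $J$ is joined to $V^*$ or to a free arc by a path in $\Upsilon^*$ of diameter at most $r$.

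Suppose both events occur, and let $vv^*$ be the rung crossed at time $\tau_\eps$. Follow these paths from $v$ and from $v^*$. If a path ends in $V$ or $V^*$, extend it by a rung to $J^\delta$. Together with $vv^*$, this produces a crosscut of $\Omega^\delta$ of diameter at most $3r$. For small $r$, the crosscut separates from $x_i^\delta$ a region of diameter $O(r)$.

The curve $\eta^\delta$ never crosses $\Upsilon\cup\Upsilon^*$, and before $\tau^\delta$ it crosses no rung touching $J^\delta$. So before $\tau^\delta$ it crosses the crosscut exactly once, at time $\tau_\eps$. Hence $\eta^\delta[\tau_\eps,\tau^\delta]$ stays in that region. As $r$ is arbitrary, the claim follows.
\end{proof}

\subsection{Scaling limits of Peano curves --- proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph*{Step 1: subsequential limits.}
Consider the $\SLE_8$ of Section~\ref{sec:dob}. As $\eps\mapsto\tau_\eps$ is monotone, it is almost surely continuous at each fixed $\eps$ outside a countable set. We only use values of $\eps$ from a sequence of such continuity points tending to zero. For these values, stopping at $\tau_\eps$ is almost surely a continuous operation on curves. So $\eta^\delta[0,\tau_\eps]$ converges under $\PP^\delta_{\mathrm D}$ to the stopped $\SLE_8$.

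By Proposition~\ref{prop:compare}, the laws of $\eta^\delta[0,\tau_\eps]$ under $\PP_\w^\delta$ are tight. Take a subsequence along which they converge jointly for all $\eps$. The limits are consistent and define a law $\QQ$ of a curve $\eta$ on $[0,\tau)$, where $\tau=\lim_{\eps\to0}\tau_\eps$. Up to each $\tau_\eps$, this law has density at most $C_\eps$ with respect to $\SLE_8$. In particular, $\eta$ is a Loewner curve with the growth property.

\paragraph*{Step 2: the martingales.}
Let $\Omega_t$ be the component of $\Omega\setminus\eta[0,t]$ adjacent to $J$, with the tip as its $i$th marked point. Put $M_\beta(t)=\det\Lambda_\beta(\Omega_t)$. Couple the curves so that, suitably parameterized, they converge almost surely, uniformly up to each $\tau_\eps$.

If $t_\delta\to t<\tau$, then $\Omega^\delta_{t_\delta}$ converges to $\Omega_t$ in the Carath\'eodory sense. The domains converge by the kernel theorem, and the marked points other than the tip converge by~\eqref{eq:approx}. For the tip, use the growth property to choose $t'>t$ arbitrarily close to $t$ with $\eta(t')\in\Omega_t$. The piece $\eta^\delta(t_\delta,t']$ lies in $\Omega^\delta_{t_\delta}$, has small diameter, and joins the tip to a point converging to $\eta(t')$. By~\eqref{eq:beurling}, the image of the tip is close to the image of $\eta(t')$. The latter tends to the image of the tip of $\Omega_t$ as $t'\downarrow t$. Lemma~\ref{lem:response} now gives
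\begin{equation}\label{eq:Mconv}
M^\delta_\beta(t_\delta)\to M_\beta(t).
\end{equation}

Fix $\eps$ and a point of $\Omega$ very close to $J$. Let $\sigma_a$ be the minimum of $\tau_\eps$ and the first time at which the conformal radius of the remaining domain, seen from this point, is at most $a$. This radius is continuous and strictly decreasing along $\eta$, so the discrete times $\sigma_a$ converge to the continuum ones. For a bounded continuous functional $\Psi$, the martingale identity
\[
\E_\w^\delta\big[\Psi(\eta^\delta[0,\sigma_a])\,\big(M^\delta_\beta(\tau_\eps)-M^\delta_\beta(\sigma_a)\big)\big]=0
\]
passes to the limit by~\eqref{eq:Mconv} and bounded convergence. Thus $M_\beta$ is a bounded continuous $\QQ$-martingale up to $\tau_\eps$, in this and hence in any continuous adapted parameterization. Likewise, by~\eqref{eq:RN}, the law of $\eta^\delta[0,\tau_\eps]$ under $\PP^\delta_\beta$ converges along our subsequence to
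\begin{equation}\label{eq:Qbeta}
\frac{M_\beta(\tau_\eps)}{M_\beta(0)}\,\QQ .
\end{equation}

\paragraph*{Step 3: the drift for $\beta=\w$.}
Fix a chart $\varphi$ and parameterize $\varphi(\eta)$ by half-plane capacity. We work before the first time $T$ at which $\eta$ reaches $J$, reaches $\varphi^{-1}(\infty)$, or separates the two. By Step~1, \ref{it:SW} and Girsanov's theorem, the driving function satisfies
\[
\ud W_t=\sqrt8\,\ud B_t+b_t\,\ud t
\]
under $\QQ$, for some locally integrable adapted process $b$. By (DET) and conformal invariance, $M_\beta(t)=(\LF_\beta/\LF_\w)(X_t)$.

Let $A_\bullet=A_r$, and let $\beta_0$ be the pattern whose two blocks are $\{r\}$ and its complement. Then $m:=\LF_{\beta_0}/\LF_\w=\Lambda_{rr}$ is the effective conductance between $A_\bullet$ and the other wired arcs. Applying (PDE) to $\LF_{\beta_0}=m\LF_\w$ and to $\LF_\w$ gives
\[
4\,\partial_i^2m+\sum_{j\ne i}\frac{2\,\partial_jm}{x_j-x_i}=-8\,(\partial_i\log\LF_\w)\,\partial_im .
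\]
Since $m(X_t)$ is a local martingale, It\^o's formula yields
\begin{equation}\label{eq:drift}
\big(b_t-8\,(\partial_i\log\LF_\w)(X_t)\big)\,(\partial_im)(X_t)=0\qquad\text{for almost every }t .
\end{equation}

The second factor vanishes only on a null set of times. Indeed, every continuous semimartingale $Y$ satisfies $\int\mathbf 1\{Y_t=0\}\,\ud\langle Y\rangle_t=0$, by the occupation times formula. Apply this to $Y=(\partial_i^km)(X)$ for each $k\ge1$. It shows that, for almost every $t$ with $(\partial_im)(X_t)=0$, all the derivatives $(\partial_i^km)(X_t)$ vanish. By analyticity, $m$ would then be constant in its $i$th variable, with the others fixed. This is impossible, because $\Lambda_{rr}$ is positive and tends to zero when $A_r$ shrinks to a point. So~\eqref{eq:drift} gives~\eqref{eq:SDE} for $\beta=\w$.

\paragraph*{Step 4: general $\beta$ and uniqueness.}
By Girsanov's theorem, the weighting~\eqref{eq:Qbeta} adds $8\,\partial_i\log(\LF_\beta/\LF_\w)$ to the drift. This gives~\eqref{eq:SDE} before time $T$, for every $\beta$ and every chart. The coefficients are smooth on $\chamber_{2N}$, so the solution is unique up to its lifetime. That lifetime is $T$: before $T$ the process $X$ stays in $\chamber_{2N}$, and before the lifetime the hull is bounded and at positive distance from $\varphi(J)$.

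The arc $J$ contains a free arc. So after an even cyclic shift of the labels, there is a chart with $\varphi^{-1}(\infty)\in J$. In this chart $T=\tau$, and~\eqref{eq:SDE} determines the law of $\eta$ on $[0,\tau)$. Hence the limit does not depend on the subsequence, and $\eta^\delta[0,\tau_\eps]$ converges under $\PP^\delta_\beta$ for each $\eps$.

\paragraph*{Step 5: the endpoint.}
By Proposition~\ref{prop:end} and the portmanteau theorem, $\diam\eta[\tau_\eps,\tau)\to0$ in probability as $\eps\to0$. By monotonicity, this holds almost surely. So $\eta$ extends continuously to time $\tau$, and $\eta[0,\tau_\eps]\to\eta[0,\tau]$. The distance between $\eta^\delta[0,\tau_\eps]$ and $\eta^\delta[0,\tau^\delta]$ is at most $\diam\eta^\delta[\tau_\eps,\tau^\delta]$. Proposition~\ref{prop:end} therefore allows us to exchange the limits in $\eps$ and $\delta$~\cite[Theorem~3.2]{Bil99}. We conclude that $\eta^\delta[0,\tau^\delta]$ converges weakly to $\eta[0,\tau]$. \qed

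\section{Crossing probabilities --- proof of Theorem~\ref{thm:cross}}\label{sec:cross}

A \emph{grove}~\cite{KW11} is a spanning forest of $G$ in which every component contains a wired arc. Let $Y_\alpha$ be the number of groves in $\Omega^\delta$ whose Peano curves pair the marked points according to $\alpha$. The spanning trees of $G_\beta$ are exactly the groves whose pattern $\alpha$ satisfies $\LM_{\alpha,\beta}=1$. Thus $Z_\beta=\sum_\alpha\LM_{\alpha,\beta}Y_\alpha$. Inverting this relation and using~\eqref{eq:MT}, we get
\[
\PP^\delta_\beta[\vartheta^\delta=\alpha]=\LM_{\alpha,\beta}\,\frac{Y_\alpha}{Z_\beta}=\LM_{\alpha,\beta}\sum_{\beta'\in\LP_N}\LM^{-1}_{\alpha,\beta'}\,\frac{\det\Lambda_{\beta'}(\Omega^\delta)}{\det\Lambda_\beta(\Omega^\delta)} .
\]
By Lemma~\ref{lem:response} and (DET), the ratio of determinants converges to $\LF_{\beta'}/\LF_\beta$. So the right-hand side converges to $\LM_{\alpha,\beta}\,\LZ_\alpha/\LF_\beta$. This argument needs only Carath\'eodory convergence of the polygons, and it does not use Theorem~\ref{thm:main}. \qed

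\end{document}
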